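\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Prop}[Theo]{Proposition}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{The efficiency threshold for comma selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $(\mu,\lambda)$ evolutionary algorithm on the OneMax function of $n$ bits. At the critical ratio $\lambda \approx e\mu$, the runtime was known to be superpolynomial for $\mu \leq n^{1/2-c}$ and polynomial for $\mu \geq n^{2/3+c}$. We close this gap by showing that the runtime is polynomial if and only if $\mu$ is at least of order $n^{2/3}\log n$. We also locate the threshold value of $\lambda - e\mu$ for every polynomially bounded $\mu$. It is positive and logarithmic for small populations, where we calculate its leading constant, and it is negative for large populations.
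\end{abstract}

\section{Introduction}

A population whose members are all replaced in each generation can keep a good genotype only if selection makes up for the copies lost to mutation. Eigen \cite{eigen} showed that this balance leads to a sharp error threshold in an infinite population, and Nowak and Schuster \cite{ns89} argued that the threshold moves when the population is finite. In the theory of evolutionary computation, the basic setting for this question is the $(\mu,\lambda)$ evolutionary algorithm on the OneMax function. Here $\mu$ parents produce $\lambda$ mutated offspring, and the best $\mu$ offspring replace them, a rule known as comma selection. J\"agersk\"upper and Storch \cite{js07} proved that when $\mu = 1$, a polynomial runtime on strings of length $n$ requires $\lambda$ to be at least of order $\log n$. Rowe and Sudholt \cite{rs14} identified this threshold as $\lambda \sim \log_{e/(e-1)} n$. For general $\mu$, Lehre \cite{lehre10} showed that the runtime is exponential if $\lambda \leq (1-c)e\mu$ for a constant $c > 0$. The level-based method \cite{lehre11, dl16, cdel18} gives a polynomial runtime if $\lambda \geq (1+c)e\mu$ and $\lambda$ exceeds a large multiple of $\log n$. The refinement of this method by Doerr and K\"otzing \cite{dk21} still applies when $\lambda - e\mu$ is only a large multiple of $\log n$.

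The work closest to ours is that of Antipov, Doerr, and Yang \cite{ady19}, who studied the transition itself and proved three results. The runtime is superpolynomial if $(1 - \lambda/(e\mu))\sqrt{n} \rightarrow \infty$. It is superpolynomial if $\lambda \leq e\mu$ and $\mu \leq n^{1/2-c}$. Finally, if $\lambda \geq e\mu$ and $\mu/(n^{2/3}\log^4 n) \rightarrow \infty$, then $O(n\log n)$ generations suffice. The last result rests on their observation that individuals ahead of the bulk of the population protect the bulk by producing slightly worse offspring. These results show that the boundary of the polynomial region is not the line $\lambda = e\mu$, but they leave open where the boundary lies. In particular, they do not decide the critical case when $\mu$ is between $n^{1/2}$ and $n^{2/3}\log^4 n$, or whether the algorithm can be efficient when $\lambda$ is well below $e\mu$. We answer these questions here.

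The algorithm is defined as follows. Fix integers $1 \leq \mu \leq \lambda$. An individual is a string in $\{0,1\}^n$, its \emph{distance} is its number of zeros, and the string of distance zero is the optimum. The initial population consists of $\mu$ independent uniformly distributed strings. In each generation, $\lambda$ offspring are produced independently, each by choosing a parent uniformly from the population and flipping each of its bits independently with probability $1/n$. The $\mu$ offspring of smallest distance form the next population, with ties broken arbitrarily. Let $T$ be the smallest $t \geq 1$ such that the optimum has appeared by the end of generation $t$. We call $\lambda E[T]$ the \emph{runtime}.

We give upper and lower bounds on the logarithm of the runtime for all $\mu$ and $\lambda$. These show that the polynomial region meets the critical line at $\mu$ of order $n^{2/3}\log n$ and extends below the line for larger $\mu$. The main difficulty is the lower bound. Once $\mu$ exceeds $\sqrt{n}$, many improved offspring are born during the lifetime of a single fitness level, and one has to show that their families, taken together, cannot rescue that level. We do this with a Lyapunov function that saturates on each level. Section 2 contains the results and the reasoning behind them. The upper bounds are proved in section 3, the lower bounds in section 4, and the sharp threshold for small populations in section 5.

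\section{Main results}

The sizes $\mu$ and $\lambda$ may depend on $n$, which is always taken to be sufficiently large. We write $f \ll g$ if $f/g \rightarrow 0$, and $f \asymp g$ if $f/g$ is bounded away from zero and infinity. The letters $c$ and $C$ stand for positive constants that need not be the same at each appearance. A quantity is \emph{polynomial} if its logarithm is $O(\log n)$, and \emph{superpolynomial} if its logarithm is $\gg \log n$. Let $x_+ = \max\{x,0\}$ and $x_- = \max\{-x,0\}$, and put
$$\beta = \frac{\lambda}{\mu} = e(1+\delta), \qquad \Delta = \lambda - e\mu = e\mu\delta, \qquad \nu = \frac{\log(e\mu)}{\mu}, \qquad b = \frac{e}{e-1}.$$
The probability that a mutation flips no bit is $q_n = (1-1/n)^n$, which lies between $(1-1/n)/e$ and $1/e$. Thus an individual has about $1+\delta$ exact copies among the offspring.

We begin with a heuristic calculation, which explains the results but is not used in the proofs. Suppose most of the population is at distance $d = \eps n$, where $\eps$ is small. Say that individuals at distance $d$ have type 0 and those at distance $d-1$ have type 1. Besides its copies, a type 0 individual has on average about $\eps$ offspring of type 1, while a type 1 individual has on average about one offspring of type 0. In the resulting two-type branching process, the survival probabilities satisfy
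\begin{equation}\label{heur}
\frac{p_0^2}{2} \approx \delta p_0 + \eps p_1, \qquad \frac{p_1^2}{2} \approx \delta p_1 + p_0.
\end{equation}
When $\delta = 0$, the second equation gives $p_1 \approx \sqrt{2p_0}$. This square root relation between successive critical types is known from models of multistage mutation; see \cite{imn04} and section 2 of \cite{sch08}. Here the two types feed one another, and closing the loop gives $p_0 \approx 2\eps^{2/3}$. A level holding $\mu$ individuals should therefore last for roughly $\mu\exp(c\mu\eps^{2/3})$ generations, while the next level needs roughly $1/\eps$ generations to become established. Progress should continue as long as $\mu p_0$ is a large multiple of $\log\mu$, and should stall when $\eps$ is of order $\nu^{3/2}$.

\subsection{The critical ratio}

Our first result confirms this prediction. It covers both $\lambda = \lfloor e\mu \rfloor$ and $\lambda = \lceil e\mu \rceil$.

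\begin{Theo}\label{critical}
Suppose $|\lambda - e\mu| \leq 1$ and $\mu$ is polynomial. Then
$$\log(\lambda E[T]) \asymp \log n + \frac{n\,(\log e\mu)^{5/2}}{\mu^{3/2}}.$$
In particular, the runtime is polynomial if and only if $\mu/(n^{2/3}\log n)$ is bounded away from zero. There is a constant $C$ such that $E[T] \asymp n$ whenever $\mu \geq Cn^{2/3}\log n$.
\end{Theo}

The second term arises because the population stalls at a distance of order $n\nu^{3/2}$, and each remaining level multiplies the waiting time by a power of $\mu$ or more.

\subsection{General population sizes}

If $\delta < 0$, then (\ref{heur}) has a positive solution only when $\eps > \delta^2$, and for $\eps \geq 2\delta^2$ one finds that $p_0$ is of order $\min\{\eps^{2/3}, \eps^2/\delta^2\}$. Requiring $p_0$ to exceed $\nu$ leads to the quantity
$$\rho = \nu^{3/2} + \delta_-\nu^{1/2} + \delta_-^2.$$
If $\delta > 0$, a level can also be maintained by exact copies alone, for a time which is exponential in $\Delta$. For $a > 0$ and $0 < x \leq 1$, we therefore define
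$$\rho_a = \min\{\rho, e^{-a\Delta_+}\}, \qquad \Psi(x) = x\log(e/x).$$
The function $\Psi$ is increasing, and $\Psi(x)/x$ is decreasing.

\begin{Theo}\label{general}
There are positive absolute constants $a$, $A$, $c$, $C$, and $n_0$ such that for all $n \geq n_0$ and all $1 \leq \mu \leq \lambda$,
$$c\big(\log(n\lambda) + n\Psi(\rho_A)\big) \leq \log(\lambda E[T]) \leq C\big(\log(n\lambda) + n\Psi(\rho_a)\big).$$
\end{Theo}

The two bounds have the same order whenever $\Delta \leq A^{-1}\log(e\mu)$, and so for all $\lambda \leq e\mu$. For larger $\Delta$ they may differ because $a \neq A$. Inside the polynomial region, we have the following more precise result.

\begin{Theo}\label{linear}
There are positive absolute constants $c$ and $C$ such that $E[T] \leq Cn$ whenever $\rho \leq c/n$ or $\Delta \geq C\log n$. If in addition $\lambda$ is polynomial and $\lambda/\mu$ is bounded, then $E[T] \asymp n$.
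\end{Theo}

Since $n\Psi(K/n) \sim K\log n$ for fixed $K$, we have $n\Psi(x) = O(\log n)$ exactly when $nx$ is bounded, and $n\Psi(x) \gg \log n$ when $nx \rightarrow \infty$. Also, $n\nu^{3/2}$ is bounded exactly when $\mu/(n^{2/3}\log n)$ is bounded away from zero. When $|\Delta| \leq 1$, we have $\rho_a \asymp \rho_A \asymp \rho \asymp \nu^{3/2}$. Thus Theorem \ref{critical} follows from Theorems \ref{general} and \ref{linear}, and so does the next result.

\begin{Cor}\label{phase}
Suppose $\lambda$ is polynomial.
\begin{enumerate}
\item If $\mu \ll n^{2/3}\log n$, then the runtime is superpolynomial when $\Delta \leq c\log n$ and polynomial when $\Delta \geq C\log n$.

\item If $\mu/(n^{2/3}\log n)$ is bounded away from zero, then the runtime is polynomial if and only if
$$(e\mu - \lambda)_+ = O\bigg(\min\bigg\{\frac{\mu^{3/2}}{n\sqrt{\log n}}, \frac{\mu}{\sqrt{n}}\bigg\}\bigg).$$
\end{enumerate}
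\end{Cor}

The polynomial bound in part 1 is essentially contained in \cite{dk21}, and the necessity of the condition $(e\mu - \lambda)_+ = O(\mu/\sqrt{n})$ was proved in \cite{ady19}. Part 2 shows that this condition is also sufficient once $\mu$ is at least of order $n\log n$.

\subsection{The sharp threshold for small populations}

In part 2 of Corollary \ref{phase} the constants do not matter, but in part 1 they do. Let $(X_t, t \geq 0)$ be the Markov chain on $\{0, 1, \dots, \mu\}$ with transitions
\begin{equation}\label{chain}
X_{t+1} = \min\{\mu, W_{t+1}\}, \qquad W_{t+1} \sim \mbox{Binomial}(\lambda, q_nX_t/\mu).
\end{equation}
This chain counts the exact copies of the best individuals. Let $\Lambda$ be its expected time to reach $0$ from $\mu$.

\begin{Theo}\label{sharp}
Suppose $\mu \ll n^{2/3}\log n$, and suppose $\Delta$ is positive and $\Delta \asymp \log n$. Fix $0 < \eta < 1$.
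\begin{enumerate}
\item Suppose $\mu \gg \log n$, and let
$$\Delta_* = \frac{1}{2}\log_b\frac{n}{\mu}.$$
If $\Delta \geq (1+\eta)\Delta_*$, then $E[T] \leq n^{1+o(1)}$. If $\Delta \leq (1-\eta)\Delta_*$, then $E[T]$ is superpolynomial.

\item Suppose $\mu \leq (\log n)^4$. If $\Lambda \geq n^{1+\eta}$, then $E[T] \leq n^{1+o(1)}$. If $\Lambda \leq n^{1-\eta}$, then $E[T]$ is superpolynomial.
\end{enumerate}
\end{Theo}

When $\mu = 1$, we have $\Lambda = (1-q_n)^{-\lambda}$, and part 2 gives the threshold $\log_b n$ of \cite{rs14}. By part 1, the required surplus $\Delta$ is only half as large when $\log n \ll \mu = n^{o(1)}$. We do not have a closed form for the constant when $\mu \asymp \log n$.

\subsection{The case $\mu = n^{\alpha}$}

When $\mu = \lceil n^{\alpha} \rceil$ and $\lambda$ is polynomial, our results give the following three regimes.

\begin{itemize}
\item If $0 < \alpha \leq 2/3$, the threshold is at $\lambda - e\mu \sim \frac{1}{2}(1-\alpha)\log_b n$. Each level has to be maintained by its own copies.

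\item If $2/3 < \alpha \leq 1$, the runtime is polynomial if and only if $(e\mu - \lambda)_+ = O(n^{3\alpha/2-1}/\sqrt{\log n})$. A level can be maintained by the level ahead of it, and the obstacle is random fluctuation.

\item If $\alpha > 1$, the runtime is polynomial if and only if $(e\mu - \lambda)_+ = O(n^{\alpha-1/2})$. Fluctuations no longer matter, and the obstacle is that the two-type process becomes subcritical.
\end{itemize}

All of our lower bounds are proved for an arbitrary rule for choosing $\mu$ of the $\lambda$ offspring. They therefore hold for every fitness function that has a unique optimum.

\section{Proof of the upper bounds in Theorems \ref{general} and \ref{linear}}\label{uppersec}

In this section the initial population is arbitrary, and the algorithm keeps running after time $T$. The distances in the current population are $j_1, \dots, j_{\mu}$. Here and in later sections, a prime marks a quantity in the next generation, and expectations of such quantities are conditional on the past. We will often use that a mutation flips a prescribed bit and no other with probability at least $1/(en)$.

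For $\theta: \{0, \dots, n\} \rightarrow [0,\infty)$, let $G\theta(j) = \beta E[1 - e^{-\theta(j')}]$, where $j'$ is the distance of an offspring whose parent has distance $j$. Let $M = \sum_i \theta(j_i)$, and let $S'$ be the sum of $\theta$ over all $\lambda$ offspring.

\begin{Lemma}\label{laplace}
For $0 \leq s \leq 1$, we have $E[e^{-sS'}] \leq \exp(-s\sum_i G\theta(j_i))$. If $\theta$ is nonincreasing and its smallest positive value is $p$, then either $M' = S'$ or $M' \geq \mu p$.
\end{Lemma}

\begin{proof}
Since $1 - e^{-sx} \geq s(1 - e^{-x})$ and the offspring are independent,
$$E[e^{-sS'}] \leq \bigg(1 - \frac{s}{\lambda}\sum_i G\theta(j_i)\bigg)^{\lambda},$$
which gives the first claim. If $M' \neq S'$, then an offspring of positive weight was discarded, so all $\mu$ survivors have positive weight.
\end{proof}

The next lemma plays the role of the multiplicative up-drift theorems of \cite{dk21}. Stating the hypothesis in terms of Laplace transforms allows us to apply it to weighted counts.

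\begin{Lemma}\label{growth}
Let $(S_t, t \geq 0)$ be a process with values in $[0,B]$ adapted to a filtration $({\cal F}_t)$, and let $\sigma$ be a stopping time. Let $0 < \gamma \leq 1$ and $\iota > 0$. Suppose that on the event $\{t < \sigma\}$,
$$E[e^{-sS_{t+1}} \,|\, {\cal F}_t] \leq e^{-s((1+\gamma)S_t + \iota)} \quad \mbox{for all } 0 \leq s \leq 1.$$
Then $E[\sigma] \leq 5/\iota + 10\gamma^{-1}\log(1 + \gamma B/\iota)$.
\end{Lemma}

\begin{proof}
Let $s_0 = \min\{1, \gamma/\iota\}$, and define
$$g(x) = \frac{1 - e^{-x}}{\iota} + \frac{1}{\gamma}\int_0^{s_0}\frac{1 - e^{-sx}}{s}\, ds.$$
By the hypothesis, $E[g(S_{t+1}) \,|\, {\cal F}_t] \geq g((1+\gamma)S_t + \iota)$ when $t < \sigma$. The derivative of the integral is $(1 - e^{-s_0x})/x$, which lies between $s_0/(1+s_0x)$ and $2s_0/(1+s_0x)$. Therefore $g(B) \leq 1/\iota + 2\gamma^{-1}\log(1 + \gamma B/\iota)$, and
$$g((1+\gamma)x + \iota) - g(x) \geq e^{-x}\,\frac{1 - e^{-\iota}}{\iota} + \frac{1}{\gamma}\log\bigg(1 + \frac{s_0(\gamma x + \iota)}{1 + s_0x}\bigg).$$
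If $\iota \geq \gamma$ or $x \geq 1$, the last fraction is at least $\gamma/2$, so the second term is at least $\log(3/2)$. Otherwise the first term is at least $e^{-1}(1 - e^{-1})$. Both numbers exceed $1/5$, so optional stopping gives $E[\sigma] \leq 5g(B)$.
\end{proof}

We now choose the weights. Assume that $\delta \leq 1$, let $c_0 = 10^{-4}$, and suppose $p$ and $\eps$ satisfy
\begin{equation}\label{star}
0 < p \leq c_0, \qquad \frac{1}{n} \leq \eps \leq c_0, \qquad \delta + \frac{\eps}{24\sqrt{6(p+\eps)}} \geq 3p.
\end{equation}
Let $D = \lceil \eps n \rceil$ and $L = \mu p$. For $D \leq d \leq n$, put
$$\eps_d = \min\{d/n, c_0\}, \qquad Q_d = \frac{1}{\sqrt{6(p+\eps_d)}}, \qquad \gamma_d = p + \frac{\eps_dQ_d}{48}.$$
Then $Q_d \geq 24$, $pQ_d \leq 1$, and $Q_d$ is nonincreasing in $d$. Considering separately the cases $p \geq \eps_d^{2/3}$ and $p < \eps_d^{2/3}$ shows that $c\eps_d^{2/3} \leq \gamma_d \leq 1$. Let $\theta_d(j)$ equal $pQ_d$ for $j < d$, $p$ for $j = d$, and $0$ for $j > d$. Write $M_d = \sum_i \theta_d(j_i)$.

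\begin{Lemma}\label{subsol}
For $D \leq d \leq n$, we have $G\theta_d \geq (1+2\gamma_d)\theta_d$. For $D \leq d < n$,
\begin{equation}\label{immig}
\sum_i G\theta_d(j_i) \geq (1+\gamma_d)M_d + \frac{\eps_d}{48}M_{d+1}.
\end{equation}
\end{Lemma}

\begin{proof}
For a parent of weight $x \leq 1$, the mutation that flips no bit contributes at least
$$(1+\delta)(1 - 1/n)(x - x^2/2) \geq x(1 + \delta - 2\eps_d - x)$$
to $G\theta_d$. We add the contribution of one-bit flips, using that $(\beta/e)(1 - e^{-y}) \geq y/6$ for $0 \leq y \leq 1$. If $j = d$, flipping one zero gives weight $pQ_d$, so
$$G\theta_d(d) \geq p\big(1 + \delta - 2\eps_d - p + \eps_dQ_d/6\big).$$
If $j < d$, flipping any one bit gives weight at least $p$. Because $1/(6Q_d) = (p + \eps_d)Q_d$,
$$G\theta_d(j) \geq pQ_d\Big(1 + \delta - 2\eps_d - pQ_d + \frac{1}{6Q_d}\Big) = pQ_d\big(1 + \delta - 2\eps_d + \eps_dQ_d\big).$$
As $Q_d \geq 24$, both factors in parentheses are at least $1 + \delta - p + \eps_dQ_d/12$. The last inequality in (\ref{star}) remains true when $\eps$ is increased to $\eps_d$, so this expression is at least $1 + 2\gamma_d$. This proves the first claim.

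In the same way, $G\theta_d(d+1) \geq \eps_dp/6 = \eps_d\theta_{d+1}(d+1)/6$. For $j \leq d$, we have $\gamma_d\theta_d(j) \geq \eps_dQ_dp/48 \geq \eps_d\theta_{d+1}(j)/48$. Summing over the population gives (\ref{immig}).
\end{proof}

Lemmas \ref{laplace} and \ref{subsol} imply that $E[e^{-M_d'}] \leq e^{-M_d} + e^{-L}$. Consequently, if $M_d(0) \geq L$ and $\sigma$ is a stopping time with finite mean, then optional stopping and Markov's Inequality give
\begin{equation}\label{persist}
P(M_d(\sigma) < L/2) \leq (1 + E[\sigma])e^{-L/2}.
\end{equation}

\begin{Prop}\label{descent}
There is an absolute constant $K \geq 8$ with the following property. If $\delta \leq 1$, (\ref{star}) holds, and $L \geq K\log(1/\eps)$, then there is a stopping time $\sigma$ such that
$$E[\sigma] \leq Cn\Big(1 + \frac{\log n}{L}\Big), \qquad P(M_D(\sigma) \geq L) \geq (1 - e^{-L/4})^n.$$
\end{Prop}

\begin{proof}
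Every population has $M_n \geq L$. We run stages $d = n-1, n-2, \dots, D$. Stage $d$ begins with $M_{d+1} \geq L$ and ends as soon as $M_d \geq L$ or $M_{d+1} < L/2$. It succeeds if $M_d \geq L$ at that time. Let $\sigma$ be the first time that a stage fails or stage $D$ succeeds.

To bound the length of stage $d$, let $S_0$ be the initial value of $M_d$, and let $S_t$ be the sum of $\theta_d$ over the offspring in the $t$th generation of the stage. Before the stage ends, $S_t = M_d(t)$ by Lemma \ref{laplace}. By (\ref{immig}), Lemma \ref{growth} applies with $\gamma = \gamma_d$, $\iota = \eps_dL/96$, and $B = \lambda pQ_d \leq 6L\eps_d^{-1/2}$. The expected length of the stage is therefore at most
$$t_d = C\bigg(\frac{1}{\eps_dL} + \eps_d^{-2/3}\log\frac{1}{\eps_d}\bigg).$$
Since $\eps_d \geq c_0d/n$, we have $\sum_d t_d \leq Cn(1 + (\log n)/L)$. Also, $1 + t_d \leq C/\eps \leq e^{L/4}$ if $K$ is large enough. By (\ref{persist}), each stage fails with conditional probability at most $e^{-L/4}$.
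\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{general} and \ref{linear}]
We first reduce to the case $\delta \leq 1$. The distance of an offspring is stochastically increasing in the distance of its parent (see \cite{witt13}), as one sees by comparing two parents that differ in one bit. Also, the empirical distribution of the smallest $\mu$ of $\lambda$ numbers is stochastically increasing in $\mu$ and in each of the numbers. By induction on the generations, $T$ is stochastically increased if we increase $\mu$ and start from all-zero strings. If $\delta > 1$, we replace $\mu$ by $\lceil \lambda/(2e) \rceil$. Then $0 \leq \delta \leq 1$, the value of $\rho$ has not increased, and the new value of $\Delta$ is at least half the old value minus $e$. This affects only the constants in the theorems.

Next, we give two ways to satisfy the hypotheses of Proposition \ref{descent}.
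\begin{itemize}
\item If $\rho$ is sufficiently small, take $p = 2K\nu$ and $\eps = \max\{K_1\rho, 1/n\}$, where $K_1$ is a large constant. Both $\eps/\sqrt{p}$ and $\sqrt{\eps}$ are at least $c\sqrt{K_1}(\nu + \delta_-)$, so (\ref{star}) holds. Since $\eps \geq \mu^{-3/2}$, we have $L = 2K\log(e\mu) \geq K\log(1/\eps)$.

\item Let $a = c_0/(eK)$. If $e^{-a\Delta} \leq c_0$, take $p = c_0\delta$ and $\eps = \max\{e^{-a\Delta}, 1/n\}$. Then (\ref{star}) holds, and $L = Ka\Delta \geq K\log(1/\eps)$.
\end{itemize}
Thus there is a constant $c_1 > 0$ such that if $\rho_a \leq c_1$, the proposition applies with some $\eps \leq \max\{K_1\rho_a, 1/n\}$.

The last $D$ levels are crossed in consecutive generations, as in \cite{doerr21}. Suppose some individual has distance at most $d$, where $d \geq 1$. Then each offspring has distance at most $d-1$ with probability at least $d/(3n\mu)$, so the next population contains such an individual with probability at least $1 - e^{-d/(3n)} \geq d/(6n)$. Hence from distance $D$, the optimum is reached within $D$ generations with probability at least $D!/(6n)^D \geq (D/(6en))^D$.

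If $\rho_a > c_1$, we use this with $D = n$ to get $E[T] \leq n(6e)^n$, which is enough. If $\rho_a \leq c_1$, let a trial consist of running until the time $\sigma$ of Proposition \ref{descent} and then for $D$ more generations. From any population, a trial has expected length at most $Cn\log n$, and it finds the optimum with probability at least $e^{-2\eps n}(D/(6en))^D$. Repeating trials and using $D \leq 2\eps n$, we get
$$\log E[T] \leq C(\log n + n\Psi(\eps)) \leq C(\log n + n\Psi(\rho_a)).$$

Under the hypothesis of Theorem \ref{linear}, one of the two choices above has $\eps = 1/n$, so that $D = 1$ and $L \geq K\log n$. Then $E[\sigma] \leq Cn$, and $M_1(\sigma) \geq L$ with probability $1 - o(1)$. By (\ref{persist}), $M_1$ then stays positive for $n$ more generations with probability $1 - o(1)$. While it is positive, each generation produces the optimum with probability at least $1/(6n)$. Thus a trial of expected length at most $Cn$ succeeds with probability at least $1 - e^{-1/6} - o(1)$, and $E[T] \leq Cn$.
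\end{proof}

\section{Proof of the lower bounds in Theorems \ref{general} and \ref{linear}}\label{lowersec}

In this section, the $\mu$ survivors may be chosen from the offspring by any rule. Without changing $T$, we may assume that the optimum survives when it first appears. We also assume that $\mu \leq e^{n/10}$, because otherwise the lower bound in Theorem \ref{general} follows from $T \geq 1$ and $\Psi \leq 1$. The following lemma completes the proof of Theorem \ref{linear}.

\begin{Lemma}\label{speed}
We have $E[T] \geq n/(16\log(e\beta))$, and therefore $\lambda E[T] \geq n/16$.
\end{Lemma}

\begin{proof}
Give weight $2^{-j}$ to an individual at distance $j$. An initial individual has mean weight $(3/4)^n$, and mutation multiplies the mean weight by at most $(1 + 1/n)^n \leq e$. It follows that $P(T \leq t) \leq (t+1)\mu(e\beta)^t(3/4)^n$, which is at most $1/2$ when $t = \lfloor n/(8\log(e\beta)) \rfloor$. For the second claim, note that $\lambda \geq \beta \geq \log(e\beta)$.
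\end{proof}

Let $0 < \eps \leq 1/100$, and now let $D = \lfloor \eps n \rfloor$. Under three different hypotheses, we will prove an inequality of the form
\begin{equation}\label{goal}
\lambda E[T] \geq R^D/2.
\end{equation}
This is trivial if $D = 0$, so assume $D \geq 1$. Define the \emph{height} of an individual at distance $j$ to be $h = D - j$. If $h'$ is the height of an offspring whose parent has height $h$, then
\begin{equation}\label{jump}
P(h' \geq k) \leq \eps^{k - h_+} \quad \mbox{for } k > h_+.
\end{equation}
Indeed, if $h \geq 0$, then at least $k - h$ of the at most $D$ zeros must be flipped, and if $h < 0$, then at least $k$ of the first $D$ zeros must be flipped. Likewise,
\begin{equation}\label{stay}
1/3 \leq q_n \leq P(h' \geq h) \leq 1/e + \eps \quad \mbox{for } h \geq 0.
\end{equation}

\begin{Lemma}\label{lyap}
Let $V$ be a nonnegative function of the population which is zero when no height is positive, and at least $R^D/\lambda$ when the optimum is present. If $E[V'] \leq V + 1$ for every population, then (\ref{goal}) holds.
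\end{Lemma}

\begin{proof}
By Hoeffding's Inequality, all initial distances exceed $n/4$ with probability at least $1 - \mu e^{-n/8} \geq 1/2$. On this event $V$ starts at zero, and optional stopping shows that the conditional mean of $T$ is at least $R^D/\lambda$.
\end{proof}

\subsection{Two simple Lyapunov functions}

The first part of the next lemma is the argument of section 3 of \cite{ady19}, which we include for completeness.

\begin{Lemma}\label{simple}
The inequality (\ref{goal}) holds in each of the following cases:
\begin{enumerate}
\item $\delta < 0$, $\eps = \delta^2/144$, and $R = \eps^{-1/2}$.
\item $R = 1/(6\lambda\Lambda\eps)$ and $R \geq 2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For part 1, let $V = \lambda^{-1}\sum_i R^{h_i}{\bf 1}_{\{h_i \geq 1\}}$, where $h_1, \dots, h_{\mu}$ are the current heights. By (\ref{jump}) and (\ref{stay}), the mean of $R^{h'}{\bf 1}_{\{h' \geq 1\}}$ is at most $R^h(1/e + 4\sqrt{\eps})$ if $h \geq 1$, and at most $2\sqrt{\eps} \leq 1$ if $h \leq 0$. Since $\beta(1/e + 4\sqrt{\eps}) \leq 1$, Lemma \ref{lyap} applies.

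For part 2, let $\ell(y)$ be the expected time for the chain (\ref{chain}) to reach $0$ from $y$. The chain is stochastically monotone, so $\ell$ is nondecreasing and $\ell \leq \Lambda$. If the largest height in the population is $h \geq 1$ and $y$ individuals have this height, let $V = R^h(\ell(y) + \Lambda)$. Otherwise let $V = 0$, in which case $E[V'] \leq 2\Lambda\lambda\sum_{j \geq 1}(\eps R)^j \leq 1$.

Suppose $h \geq 1$. Call an offspring exceptional if it has height at least $h$ and is not an unmutated copy of its parent. A given offspring is exceptional with probability at most $\eps$, and has height $h + j$ with probability at most $\eps^j$ for $j \geq 1$. Let $X'$ be the smaller of $\mu$ and the number of unmutated copies of height $h$, which has the law of one step of (\ref{chain}) from $y$. If no offspring is exceptional, then $V' \leq R^h(\ell(X') + \Lambda)$. This is true even if the height $h$ is lost, because $2\Lambda R^{h-1} \leq \Lambda R^h$. Since $E[\ell(X')] = \ell(y) - 1$,
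$$E[V'] \leq V - R^h + 2\Lambda\lambda R^h\Big(\eps + \sum_{j \geq 1}(\eps R)^j\Big) \leq V - R^h + 6\Lambda\lambda\eps R^{h+1} = V.$$
Again Lemma \ref{lyap} applies.
\end{proof}

\subsection{A Lyapunov function for the critical window}

The following proposition is the main step in the lower bounds.

\begin{Prop}\label{window}
For each $0 < \eta < 1$, there is a constant $c_{\eta} > 0$ such that the following holds. Let $\kappa$ be a positive integer, and put
$$p = \frac{\kappa}{\mu}, \qquad \gamma = \frac{\kappa-1}{2e\mu} - \delta.$$
If $|\delta| \leq c_{\eta}$, $p \leq c_{\eta}$, and $0 < \eps \leq c_{\eta}\gamma\sqrt{p}$, then (\ref{goal}) holds with
$$R = \frac{\gamma}{152\,\eps}\, b^{-\kappa}e^{-\eta\kappa}.$$
\end{Prop}

Let $Q = 64/\sqrt{p}$. By taking $c_{\eta}$ small, we may assume that
\begin{equation}\label{small}
\eps \leq \frac{1}{100}, \quad \gamma \leq 1, \quad pQ \leq 1, \quad \beta \leq 3, \quad \lambda - \kappa \geq 2\mu, \quad \eps Q \leq \frac{\eta\gamma}{144}.
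\end{equation}
For integers $0 \leq y \leq \lambda$, let
\begin{equation}\label{fdef}
f(y) = \binom{\lambda-y}{\kappa}\bigg/\binom{\lambda}{\kappa} = \prod_{i=0}^{\kappa-1}\Big(1 - \frac{y}{\lambda-i}\Big).
\end{equation}
This is the probability that a uniformly chosen set of $\kappa$ offspring avoids a given set of $y$ offspring, the sampling function used in moment duality for the Wright--Fisher model. For $0 \leq y \leq \mu$, let $\Phi(y) = -\log f(y)$. Then $\kappa y/\lambda \leq \Phi(y) \leq -\kappa\log(1 - y/(\lambda-\kappa))$, so for small $c_{\eta}$,
\begin{equation}\label{Phi1}
py/3 \leq \Phi(y) \leq py, \qquad \Phi(\mu) \leq \kappa\log b + \eta\kappa/2.
\end{equation}
The function $z \mapsto -\log(1 - y/z)$ is convex for $z > y$, and the average of the numbers $\lambda - i$ in (\ref{fdef}) is $e\mu(1-\gamma)$. By Jensen's Inequality,
\begin{equation}\label{Phi2}
\Phi(y) \geq -\kappa\log\Big(1 - \frac{y}{e\mu(1-\gamma)}\Big) \geq -\kappa\log\Big(1 - \frac{y}{e\mu}\Big) + \frac{\gamma py}{3}.
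\end{equation}

For $k \geq 1$, let $Y_k$ be the number of individuals of height at least $k$, and define
$$Z_k = \sum_{i: h_i > k} pQ^{h_i-k}, \qquad H_k = \Phi(Y_k) + Z_k, \qquad J_k = \sum_{i: h_i < k}\eps^{k - (h_i)_+}.$$
Thus $H_k$ gives weight of order $p$ to an individual of height $k$, and weight of order $\sqrt{p}$ to an individual of height $k+1$, in agreement with (\ref{heur}). The quantity $J_k$ measures the inflow from lower heights, and $J_k \leq \eps\mu$.

\begin{Lemma}\label{onestep}
For $1 \leq k \leq D$, we have $E[e^{-H_k'}] \geq \exp(-(1 - \gamma/4)H_k - 3pJ_k)$.
\end{Lemma}

\begin{proof}
Let $\theta(h) = pQ^{h-k}{\bf 1}_{\{h > k\}}$, and let $u(h) = -\log E[e^{-\theta(h')}]$ for a parent of height $h$. If $h \leq k$, then Jensen's Inequality and (\ref{jump}) give
\begin{equation}\label{ulow}
u(h) \leq E[\theta(h')] \leq 2\eps Qp\,\eps^{k - h_+}.
\end{equation}

Suppose $h > k$, and write $x = \theta(h) \geq pQ$. Let $I = {\bf 1}_{\{h' \geq h\}}$ and $U = \theta(h'){\bf 1}_{\{h' > h\}}$. Then $\theta(h') \leq x/Q + xI + U$, and $E[U] \leq 2\eps Qx$. Because $U = 0$ unless $I = 1$, tilting the law of $h'$ by $e^{-xI}$ does not increase the mean of $U$. Jensen's Inequality under the tilted law therefore gives
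$$u(h) \leq x/Q + \psi(x) + 2\eps Qx, \qquad \psi(x) = -\log(1 - \alpha + \alpha e^{-x}),$$
where $\alpha = P(h' \geq h) \in [1/3, 1/2]$. The function $\psi$ is concave, with $\psi(0) = 0$, $\psi'(0) = \alpha$, and $\psi'' \leq -1/8$ on $[0,1]$. Hence
$$\frac{\psi(x)}{x} \leq \frac{\psi(pQ)}{pQ} \leq \alpha - \frac{pQ}{16} = \alpha - 4\sqrt{p}.$$
Using (\ref{stay}), (\ref{small}), and $\delta \leq \sqrt{p} - \gamma$, we obtain
$$\beta u(h) \leq x\big(1 + \delta + 3/Q + 9\eps Q - 4\sqrt{p}\big) \leq x\big(1 - \gamma/2 - 2\sqrt{p}\big) \leq (1 - \gamma/2)x - 128p.$$

Let ${\tilde Y}$ and ${\tilde Z}$ be the analogs of $Y_k$ and $Z_k$ for the set of all $\lambda$ offspring. Then
$$E[e^{-{\tilde Z}}] = \bigg(\frac{1}{\mu}\sum_i e^{-u(h_i)}\bigg)^{\lambda} \geq \exp\Big(-\beta\sum_i u(h_i)\Big),$$
so the last bound and (\ref{ulow}) give
\begin{equation}\label{Zbound}
-\log E[e^{-{\tilde Z}}] \leq (1 - \gamma/2)Z_k - 128pY_{k+1} + 6\eps Qp(Y_k + J_k).
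\end{equation}
Whichever offspring survive, we have $e^{-H_k'} \geq \max\{f(\mu), f({\tilde Y})\}e^{-{\tilde Z}}$.

Suppose first that $Y_{k+1} > \mu/10$. Then $\Phi(\mu) + 6\eps QpY_k \leq 2p\mu \leq 20pY_{k+1}$, so
$$-\log E[e^{-H_k'}] \leq \Phi(\mu) - \log E[e^{-{\tilde Z}}] \leq (1 - \gamma/2)Z_k + pJ_k,$$
which implies the result.

Now suppose $Y_{k+1} \leq \mu/10$. Let $\pi$ be the probability that a given offspring has height at least $k$. By exchangeability, $E[f({\tilde Y})e^{-{\tilde Z}}]$ is the expectation of $e^{-{\tilde Z}}$ restricted to the event that the first $\kappa$ offspring have height less than $k$. On that event these offspring contribute nothing to ${\tilde Z}$, so by independence,
\begin{equation}\label{dual}
E[f({\tilde Y})e^{-{\tilde Z}}] \geq (1-\pi)^{\kappa}E[e^{-{\tilde Z}}].
\end{equation}
By (\ref{jump}) and (\ref{stay}), $\mu\pi \leq Y_k/e + \eps Y_k + Y_{k+1} + J_k \leq \mu/2$. The derivative of $-\log(1-z)$ is at most $2$ on $[0,1/2]$, so (\ref{Phi2}) gives
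$$-\kappa\log(1-\pi) \leq \Phi(Y_k) - \gamma pY_k/3 + 2p(\eps Y_k + Y_{k+1} + J_k).$$
Adding this to (\ref{Zbound}), and using (\ref{dual}) and $8\eps Q \leq \gamma/12$, we get
$$-\log E[e^{-H_k'}] \leq H_k - \gamma pY_k/4 - \gamma Z_k/2 + 3pJ_k.$$
The result follows because $\Phi(Y_k) \leq pY_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{window}]
Define
$$V = \frac{1}{\kappa}\sum_{k=1}^D R^k(1 - e^{-H_k}).$$
This is zero when no height is positive. It is at least $R^D/\lambda$ when the optimum is present, because $1 - f(1) = \kappa/\lambda$. By Lemma \ref{onestep} and the inequality $1 - e^z \leq -z$,
$$\kappa(E[V'] - V) \leq \sum_{k=1}^D R^kg_k, \qquad \mbox{where } g_k = e^{-H_k}(3pJ_k - \gamma H_k/4).$$
By Lemma \ref{lyap}, it is enough to show that this sum is at most $\kappa$.

Let $w = \exp(-\Phi(\mu) - \eta\kappa/2)$. By (\ref{Phi1}), $\eps R \leq w\gamma/152$. The sequence $H_k$ is nonincreasing. Let $m$ be the largest $k$ such that $e^{-H_k} < w$, and let $m = 0$ if there is no such $k$. Since $Z_D = 0$, we have $m < D$. Put $\Sigma = \sum_{k=m+1}^D R^kH_k$. For $k > m$, separating the individuals of height at most $m$ from the others and using $pY_l \leq 3H_l$ gives
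$$3pJ_k \leq 3\kappa\eps^{k-m} + 9\sum_{l=m+1}^{k-1}\eps^{k-l}H_l.$$
Because $w \leq e^{-H_k} \leq 1$ for $k > m$, it follows that
\begin{equation}\label{tail}
\sum_{k=m+2}^D R^kg_k \leq 6\kappa R^m(\eps R)^2 + 18\eps R\,\Sigma - \frac{w\gamma}{4}\sum_{k=m+2}^D R^kH_k.
\end{equation}

If $m = 0$, then $g_1 \leq 3\kappa\eps - w\gamma H_1/4$, and so
$$\sum_{k=1}^D R^kg_k \leq 3\kappa\eps R + 6\kappa(\eps R)^2 + (18\eps R - w\gamma/4)\Sigma \leq \kappa.$$

If $m \geq 1$, then $Z_m > \eta\kappa/2$. On the other hand, $Z_m \leq Q(pY_{m+1} + Z_{m+1}) \leq 3QH_{m+1}$. Combining these facts with (\ref{small}) gives
$$\kappa\eps \leq \gamma H_{m+1}/24.$$
Therefore, for all $k \leq m+1$, we have $3pJ_k \leq 3\kappa\eps \leq \gamma H_k/8$. Hence $g_k \leq 0$ for $k \leq m$, and $g_{m+1} \leq -w\gamma H_{m+1}/8$. Moreover, the first term on the right-hand side of (\ref{tail}) is at most $\eps R \cdot R^{m+1}H_{m+1} \leq \eps R\,\Sigma$. Thus
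$$\sum_{k=1}^D R^kg_k \leq (19\eps R - w\gamma/8)\Sigma \leq 0,$$
which completes the proof.
\end{proof}

\subsection{Choosing the parameters}

\begin{proof}[Proof of the lower bound in Theorem \ref{general}]
By Lemma \ref{speed} and $T \geq 1$, we have $\log(\lambda E[T]) \geq c\log(n\lambda)$. It is now enough to find $\eps \geq c\rho_A$ such that (\ref{goal}) holds with $R \geq \eps^{-c}$. Indeed, if $\eps n \geq 1$, then $D\log R \geq cn\Psi(\eps) \geq cn\Psi(\rho_A)$, while if $\eps n < 1$, then $n\Psi(\rho_A) \leq C\log n$.

Let $c_*$ be the constant in Proposition \ref{window} for $\eta = 1/2$. Because $\log b < 1/2$, that proposition then gives $R \geq \gamma e^{-\kappa}/(152\eps)$. Let $\delta_0 = c_*/(5e)$, and let $K_0$ be a large constant. There are four cases.

\emph{Case 1: $\lambda \leq K_0$ or $\delta \geq \delta_0$.} From any state, the chain (\ref{chain}) jumps to $0$ with probability at least $b^{-\lambda}$. Therefore $6\lambda\Lambda \leq 6\lambda b^{\lambda} \leq e^{3\lambda}$. Part 2 of Lemma \ref{simple} with $\eps = e^{-6\lambda}$ gives $R \geq \eps^{-1/2}$. Either $\eps \geq e^{-6K_0}$ or $\lambda \leq C\Delta$, so $\eps \geq c\rho_A$ if $A$ is large.

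In the remaining cases we assume $\lambda > K_0$ and $\delta < \delta_0$, so $\mu$ is large.

\emph{Case 2: $\delta \leq -\sqrt{\nu}$.} Here $\rho \leq 3\delta^2$, and we use part 1 of Lemma \ref{simple}.

\emph{Case 3: $\delta > -\sqrt{\nu}$ and $\Delta \leq (\log\mu)/50$.} Apply Proposition \ref{window} with $\kappa = \lfloor (\log\mu)/10 \rfloor$ and $\eps = c_*\gamma\sqrt{p}$. Since $e\mu\gamma = (\kappa-1)/2 - \Delta$, we have $\gamma \asymp \nu + \delta_-$. Also $p \asymp \nu$, so $\eps \asymp \rho$. Finally, $R \geq cp^{-1/2}\mu^{-1/10} \geq \mu^{1/3}$ and $\eps \geq \mu^{-2}$, so $R \geq \eps^{-1/6}$.

\emph{Case 4: $\Delta > (\log\mu)/50$.} Let $\kappa = \lceil 4\Delta \rceil + 1 \leq 5\Delta$ and $\eps = e^{-200\Delta}$. Then $1/\mu \leq p \leq 5e\delta \leq c_*$ and $\gamma \geq \delta \geq 1/\mu$. Since $\mu \leq e^{50\Delta}$, we have $\eps \leq \mu^{-4} \leq c_*\gamma\sqrt{p}$. Proposition \ref{window} gives $R \geq e^{-55\Delta}/(152\eps) \geq \eps^{-1/2}$, and $\eps \geq \rho_A$ if $A \geq 200$.
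\end{proof}

\section{Proof of Theorem \ref{sharp}}

In this section we assume the hypotheses of Theorem \ref{sharp}. Constants may depend on $\eta$ and on the constants implicit in $\Delta \asymp \log n$. The lower bounds follow quickly from section \ref{lowersec}.

\begin{proof}[Proof of the lower bounds in Theorem \ref{sharp}]
For part 1, apply Proposition \ref{window} with $\eta/10$ in place of $\eta$ and with $\kappa = \lfloor (2-\eta)\Delta_* \rfloor$. Then $\gamma \asymp p \asymp (\log n)/\mu \rightarrow 0$, $\delta \rightarrow 0$, and
$$b^{\kappa}e^{\eta\kappa/10} \leq (n/\mu)^{1 - \eta/4}.$$
Take $\eps = \min\{c_{\eta/10}\gamma\sqrt{p}, (\log n)/n\}$. Because $\mu \ll n^{2/3}\log n$, we have $D = \lfloor \eps n \rfloor \rightarrow \infty$. Also, $R \geq c(n/\mu)^{\eta/4} \geq n^{\eta/13}$. Since $\lambda \leq n$, it follows from (\ref{goal}) that $E[T]$ is superpolynomial.

For part 2, apply part 2 of Lemma \ref{simple} with $\eps = n^{-1+\eta/2}$. Then $D \rightarrow \infty$, and $R \geq n^{\eta/3}$ because $\lambda = n^{o(1)}$.
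\end{proof}

For the upper bounds, we need a more accurate estimate than (\ref{persist}). Let $N_d$ be the number of individuals at distance at most $d$. For real $x \in [1,\mu]$, let $\ell_x(y)$ be the expected time for the chain (\ref{chain}), started from $y$, to fall below $x$. Write $\Lambda_x = \ell_x(\mu)$, so that $\Lambda_1 = \Lambda$. The function $\ell_x$ is nondecreasing, and $N_d'$ stochastically dominates one step of the chain from $N_d$. Therefore $\ell_x(N_d(t)) + t$ is a submartingale. If $N_d(0) = \mu$ and $\sigma$ is a stopping time with finite mean, it follows that $\Lambda_x \leq E[\sigma] + \Lambda_xP(N_d(\sigma) \geq x)$, or equivalently
\begin{equation}\label{persist2}
P(N_d(\sigma) < x) \leq E[\sigma]/\Lambda_x.
\end{equation}

\begin{Lemma}\label{fill}
Let $0 \leq d < n$ and $1 \leq x \leq \mu$. Let $\sigma$ be a stopping time such that $N_d(t) < \mu$ and $N_{d+1}(t) \geq x$ for all $t < \sigma$. Then
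$$E[\sigma] \leq \frac{C\mu}{x}\Big(\mu\log n + \frac{n}{d+1}\Big).$$
\end{Lemma}

\begin{proof}
Let $\gamma = \min\{\delta, 1\}/4$, so that $\gamma \geq 1/(4\mu) \geq 2/n$. Let $\theta(j) = \gamma{\bf 1}_{\{j \leq d\}}$. For $j \leq d$,
$$G\theta(j) \geq (1 + 4\gamma)(1 - 1/n - \gamma/2)\gamma \geq (1 + 2\gamma)\gamma,$$
and $G\theta(d+1) \geq \gamma(d+1)/(2n)$. Therefore, before time $\sigma$,
$$\sum_i G\theta(j_i) \geq (1+\gamma)\gamma N_d + \iota, \qquad \mbox{where } \iota = \gamma x\min\Big\{\gamma, \frac{d+1}{2n}\Big\}.$$
Now apply Lemmas \ref{laplace} and \ref{growth} as in the proof of Proposition \ref{descent}, with $B = \lambda\gamma$.
\end{proof}

\begin{Lemma}\label{criterion}
Suppose $1 \leq x \leq \mu$, $\mu/x = n^{o(1)}$, and $\Lambda_x \geq n^{1+c}$ for some constant $c > 0$. Then $E[T] \leq n^{1+o(1)}$.
\end{Lemma}

\begin{proof}
It is enough to describe a trial which, from any population, has expected length at most $n^{1+o(1)}$ and finds the optimum with probability $1 - o(1)$. Let step $d$ begin with $N_{d+1} = \mu$ and end as soon as $N_d = \mu$ or $N_{d+1} < x$. In the latter case the step fails and the trial ends. By (\ref{persist2}), the probability of failure is at most the expected length of the step divided by $\Lambda_x$.

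If $\mu \leq (\log n)^4$, we run steps $n-1, \dots, 0$. By Lemma \ref{fill}, their total expected length is at most $n^{1+o(1)}$, so they all succeed with probability $1 - o(1)$.

If $\mu > (\log n)^4$, then $\delta \leq 1$, and (\ref{star}) holds with $\eps = 1/\mu$ and $p = K(\log n)/\mu$. We use the notation of section \ref{uppersec}, so that $D = \lceil n/\mu \rceil$ and $L = K\log n$. By Proposition \ref{descent}, we reach $M_D \geq L$ with probability $1 - o(1)$ in expected time at most $Cn$. We then wait until $N_{D-1} = \mu$ or $M_D < L/2$. During this wait, $N_D \geq \mu/(2Q_D) \geq \sqrt{\mu}$. By Lemma \ref{fill}, the expected wait is at most $C\mu^{3/2}\log n \leq n^{1+o(1)}$, and by (\ref{persist}) it ends with $N_{D-1} = \mu$ with probability $1 - o(1)$. Finally, we run steps $D-2, \dots, 0$. Their total expected length is at most $C(\mu/x)n\log n = n^{1+o(1)}$, so again they all succeed with probability $1 - o(1)$.
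\end{proof}

\begin{Lemma}\label{lifetime}
Suppose $\mu \gg \log n$, and let $x = \mu/\log n$. Then $\Lambda_x \geq \mu b^{2\Delta}n^{-o(1)}$.
\end{Lemma}

\begin{proof}
Fix $0 < \zeta < 1$, let $\kappa = \lfloor 2(1-\zeta)\Delta \rfloor$, and define $f$ by (\ref{fdef}). Let $\lambda_0 = \mu/q_n = e\mu + o(1)$. The sampling interpretation of $f$ gives
$$E[f(W_{t+1}) \,|\, X_t = y] = (1 - y/\lambda_0)^{\kappa}.$$
We claim that this is at most $f(y)$ for $0 \leq y \leq \mu$. Let $\phi(z) = -\log(1 - y/z)$. Then $\phi'(\lambda_0) \leq -y/\lambda_0^2$, and $\phi''(z) \leq Cy/\mu^3$ for $z \geq 2\mu$. For $0 \leq i < \kappa$, the numbers $\lambda - i - \lambda_0$ have absolute value at most $2\Delta$, and their average is at least $\zeta\Delta$. Since $\Delta \ll \mu$, Taylor's Theorem gives
$$-\log f(y) = \sum_{i=0}^{\kappa-1}\phi(\lambda - i) \leq \kappa\bigg(\phi(\lambda_0) - \frac{\zeta\Delta y}{\lambda_0^2} + \frac{C\Delta^2y}{\mu^3}\bigg) \leq \kappa\phi(\lambda_0),$$
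which proves the claim.

Start the chain from $\mu$, and let $\tau$ be the first time it is below $x$. Let $F = \sum_{t=1}^{\tau}(W_t - \mu)_+$ be the total amount lost to truncation. Because $E[W_{t+1} \,|\, X_t] \leq X_t + \delta\mu$, optional stopping gives $E[F] \leq \mu + \delta\mu\Lambda_x$. The differences $f(y) - f(y+1) = \binom{\lambda-y-1}{\kappa-1}/\binom{\lambda}{\kappa}$ are nonincreasing in $y$, and at $y = \mu$ the difference is $f(\mu)\kappa/(\lambda-\mu) \leq f(\mu)\kappa/\mu$. Hence
$$f(X_t) \leq f(W_t) + f(\mu)\frac{\kappa}{\mu}(W_t - \mu)_+.$$
Together with the claim, this implies
$$E[f(X_{\tau})] \leq f(\mu)\Big(1 + \frac{\kappa}{\mu}E[F]\Big) \leq f(\mu)(1 + \kappa + \kappa\delta\Lambda_x).$$
Now $f(X_{\tau}) \geq (1 - x/(\lambda-\kappa))^{\kappa} \geq c$, while $f(\mu) \leq (1 - \mu/\lambda)^{\kappa} = b^{-\kappa}n^{o(1)}$. In particular, $(1+\kappa)f(\mu) \rightarrow 0$. Since $\kappa\delta \leq C(\log n)^2/\mu$, we conclude that $\Lambda_x \geq \mu b^{2(1-\zeta)\Delta}n^{-o(1)}$. This proves the lemma, because $\zeta$ is arbitrary and $\Delta = O(\log n)$.
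\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{sharp}]
In part 1, let $x = \mu/\log n$. Lemma \ref{lifetime} gives
$$\Lambda_x \geq \mu(n/\mu)^{1+\eta}n^{-o(1)} \geq n^{1+\eta/4},$$
so Lemma \ref{criterion} applies. In part 2, Lemma \ref{criterion} applies with $x = 1$.
\end{proof}

\end{document}
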